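# Truncated matrix moment problems are semidefinite exactly in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated matrix Hamburger problem is solvable if and only if one block Hankel matrix is positive semidefinite. We determine all truncated matrix moment problems with compact semialgebraic support that have a criterion of this kind, allowing auxiliary unknowns. They are those whose set of extreme points has dimension at most one. In every other case there is no semidefinite criterion even for $4\times4$ moments. On $r$ arcs of a curve of degree $d$ and genus $g$ we give a Hankel criterion of size at most $d+2g+r$ and describe all solutions.

The construction gives two further theorems. Matrix Nevanlinna–Pick interpolation on a domain with $g$ holes is decided by a single Pick matrix with at most $2g$ extra nodes. The operator Fejér–Riesz theorem holds on every compact nonsingular real curve, with a constant additive loss of degree.

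## 1. Results

A *matrix measure* is a finite Borel measure with positive semidefinite values in $M_m=M_m(\mathbb C)$. The truncated matrix Hamburger problem asks for a matrix measure $\nu$ on $\mathbb R$ with

$$\int t^\gamma d\nu=s_\gamma\quad(0\le\gamma<2\kappa),\qquad \int t^{2\kappa}d\nu\preceq s_{2\kappa}.\tag{1}$$

It is solvable exactly when $(s_{\alpha+\beta})_{\alpha,\beta=0}^\kappa\succeq0$. Bolotnikov [Bo] described all solutions in the singular case and showed that equality can be achieved in (1) exactly when this matrix has a positive semidefinite Hankel extension.

The solvability criterion is one linear matrix inequality, of the same form for all $m$. We ask which other moment problems have such a criterion.

### 1.1. The classification

For compact $K\subset\mathbb R^N$ put

$$\mathcal M_m(K)=\Big\{\Big(\int d\mu,\int y_1\,d\mu,\dots,\int y_N\,d\mu\Big):\ \mu\text{ an }m\times m\text{ matrix measure on }K\Big\}.$$

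Every truncated polynomial moment problem on a compact set takes this form once the set is replaced by its image under the prescribed polynomials.

A *spectrahedral shadow* is a linear image of the solution set of a linear matrix inequality. We say that $K$ has a *dimension-free lift of size $\ell$* if there are Hermitian $\ell\times\ell$ matrices $A_1,\dots,A_q$ and a real matrix $\Lambda$ such that, for every $m$,

$$\mathcal M_m(K)=\Big\{(\Lambda\otimes \mathrm{id})(h):\ h_j=h_j^*\in M_m,\ \sum_j A_j\otimes h_j\succeq0\Big\}.$$

This is the conic form of the projected free spectrahedra of [HKM].

**Theorem A.** *For a nonempty compact semialgebraic set $K\subset\mathbb R^N$ the following are equivalent.*

1. *The set of extreme points of $\operatorname{conv}K$ has dimension at most one.*
2. *$K$ has a dimension-free lift.*
3. *$\mathcal M_4(K)$ is a spectrahedral shadow.*

Suppose, for example, that all moments up to some degree $\ge2$ are prescribed. Then each point $p$ of the support becomes extreme, being exposed by $|y-p|^2$. So a semidefinite criterion exists exactly when the support has dimension at most one.

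The number $4$ is optimal. For the sphere in $\mathbb R^3$, $\mathcal M_m$ is the cone of separable matrices on $\mathbb C^2\otimes\mathbb C^m$, which is a shadow for $m\le3$ by [Wo].

*Previously known.* Scheiderer proved that $\mathcal M_1(K)$ is a shadow when $\dim K\le1$ [S2], and that every set of dimension at least two has *some* polynomial image for which this fails [S3]. Fawzi [Fa] proved that (3) fails for the sphere, and we use his theorem. Dimension-free lifts for unions of rational arcs follow from the classical matrix Hausdorff problem.

### 1.2. The Hankel criterion on a curve

A *real curve* is a compact connected Riemann surface $X$ with an antiholomorphic involution $\sigma$. Its fixed set is $X(\mathbb R)$. For a scalar or operator-valued meromorphic function put $F^\#(p)=F(\sigma p)^*$. A scalar function is *real* if $f^\#=f$. As usual, $L(D)=\{f:\operatorname{div}f\ge-D\}$.

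**Theorem B.** *Let $X$ be a real curve of genus $g$. Let $K\subset X(\mathbb R)$ be a nonempty disjoint union of $r$ nondegenerate closed arcs and any number of full components. Let $D$ be an effective $\sigma$-invariant divisor of degree $d\ge1$ supported off $K$.*

*There are integers $k_1,\dots,k_n\ge0$ with*

$$\sum_i(k_i+1)\le d+2g+r$$

*and polynomials $T_{f,ij}(t)=\sum_{\gamma=0}^{k_i+k_j}T_{f,ij,\gamma}\,t^\gamma$, depending linearly on $f\in L(D)$, with the following property. For every $m$, a linear map $S:L(D)\to M_m$ is represented by a matrix measure on $K$ if and only if there are $h^{ij}_\gamma\in M_m$ such that*

$$H=\big(h^{ij}_{\alpha+\beta}\big)_{(i,\alpha),(j,\beta)}\succeq0,\qquad S(f)=\sum_{i,j,\gamma}T_{f,ij,\gamma}\,h^{ij}_\gamma\quad(f\in L(D)).\tag{2}$$

*Here $0\le\alpha\le k_i$ and $0\le\beta\le k_j$. If $X\setminus K$ is disconnected, the size bound improves to $d/2+g+1$.*

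For a circle and an interval, the bounds are the classical total sizes $d/2+1$ and $d+1$. Proposition 4 obtains all representing measures from solutions of (1).

*Previously known.* To our knowledge the size bound is new even for $m=1$, where it bounds the size of a semidefinite representation of the convex hull of a curve. Scheiderer's theorem [S2] gives no bound, and [S4] bounds the size of the individual blocks. Kummer and Sinn [KSi] obtained bounds linear in the degree for elliptic curves. For ovals of $M$-curves they obtained bounded lifts to hyperbolicity cones; see [U] for determinantal representations of the secant hypersurfaces involved.

### 1.3. Pick interpolation with one kernel

Let $\Omega$ be the interior of a compact connected bordered Riemann surface with first Betti number $g$, for instance a plane domain with $g$ holes and analytic boundary. By Ahlfors's theorem there is a proper holomorphic map $\theta:\Omega\to\mathbb D$ of degree $n\le g+1$. Its critical divisor $R_+$ has degree $s=n+g-1\le2g$.

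Let $H^2$ be the Hardy space of $\Omega$ for any boundary measure with positive continuous density, and let $k$ be its reproducing kernel.

**Theorem C.** *Let $Z$ be a finite effective divisor on $\Omega$. Let $\Pi$ be the projection of $H^2\otimes\mathbb C^m$ onto the orthogonal complement $\mathcal N$ of the functions vanishing on $Z+R_+$. For a bounded holomorphic $f:\Omega\to M_m$ the following are equivalent.*

1. *There is a holomorphic $\Phi\equiv f \pmod Z$ with $\|\Phi\|_\infty\le1$.*
2. *There is a bounded holomorphic $\tilde f\equiv f\pmod Z$ whose multiplication operator satisfies $\|\Pi M_{\tilde f}|_{\mathcal N}\|\le1$.*

*In particular, suppose that the nodes $z_1,\dots,z_N$ and the critical points $z_{N+1},\dots,z_{N+s}$ are all distinct. Then the problem $\Phi(z_i)=W_i$ $(i\le N)$, $\|\Phi\|_\infty\le1$, is solvable if and only if there are matrices $W_{N+1},\dots,W_{N+s}$ with*

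$$\big[(I-W_iW_j^*)\,k(z_i,z_j)\big]_{i,j=1}^{N+s}\succeq0.\tag{3}$$

The compression in the second condition depends linearly on the jet of $\tilde f$ along $Z+R_+$. That condition is therefore one linear matrix inequality in $s$ unknown matrices.

On the annulus $\rho<|z|<1/\rho$, the map $z/\zeta+\zeta/z$ with $|\zeta|=1$ is proper onto the interior of an ellipse. So the extra nodes can be any antipodal pair $\pm\zeta$ on the unit circle, with $k(z,w)=\sum_{j\in\mathbb Z}(z\bar w)^j/(\rho^{2j}+\rho^{-2j})$.

*Previously known.* Abrahamse's theorem [Ab] requires a $g$-torus of Pick matrices. Ball's matrix version [Ba] requires a family indexed by unitary representations of $\pi_1(\Omega)$. How far these families can be reduced is studied in [BC, FV, Mc]. For matrix data no finite subfamily of Abrahamse's kernels suffices in general, even on an annulus. Criteria with one free auxiliary value were known for the algebra $\mathbb C+z^2H^\infty(\mathbb D)$ [DPRS, BBH].

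### 1.4. The operator Fejér–Riesz theorem on curves

Let $C\subset\mathbb C^N$ be a nonsingular irreducible affine curve defined over $\mathbb R$. The degree of a polynomial function on $C$ is the least degree of a polynomial representing it.

**Theorem D.** *Let $K\subset C(\mathbb R)$ be compact and semialgebraic. There are a constant $c_K$ and finitely many $w_j\in\mathbb R[C]$, nonnegative on $K$, with the following property. For every complex Hilbert space $\mathcal H$, every $F=F^\#\in\mathbb C[C]\otimes B(\mathcal H)$ with $F\succeq0$ on $K$ can be written as*

$$F=\sum_jw_j\,G_j^\#G_j,\qquad 2\deg G_j\le\deg F+c_K,\tag{4}$$

*where the $G_j$ are finite columns over $\mathbb C[C]\otimes B(\mathcal H)$.*

By substitution, the $w_j$ may be replaced by any finite system of weights that represents all nonnegative *scalar* polynomials. If $K=C(\mathbb R)$, the weight $1$ suffices by [S1], so $F=G^\#G$.

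Dually, by the separation principle in Section 3, matrix moments of degree $\le d$ on a compact $C(\mathbb R)$ have a representing measure exactly when they extend, on $C$, to a positive semidefinite block Hankel matrix of order $\lceil(d+c_K)/2\rceil$. This is the analogue on curves of the extension theorem in [Bo].

*Previously known.* Jindal and Zalar [JZ] recently proved Theorem D for subsets of the line and the circle. Zalar [Za] treated matrices on curves without degree bounds. For scalars, Scheiderer [S2] proved that some bound depending on $\deg F$ exists and asked for information on its nature. The operator statement is false on the two-torus [DKMV].

### 1.5. Method

We push a function forward to the line by a trace form and recover it with the dual basis. Trace forms go back to Hermite, and their use with real-fibered maps is developed in [KSh]. Related ideas are the direct images of Hardy spaces in [AV], Forelli's averaging projection [Fo], and the transfer from several intervals to one in [JZ].

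Besides standard facts on Riemann surfaces, Hardy spaces, convexity and semialgebraic sets, we use four results.

* **Ahlfors [Ah].** A compact bordered surface with $p$ handles and $q$ boundary curves has a proper holomorphic map onto the disc of degree at most $2p+q$.
* **Operator Fejér–Riesz [Ro].** An operator polynomial that is positive semidefinite on $\mathbb R$ equals $Q^\#Q$ for an operator polynomial $Q$.
* **Commutant lifting [SF].** Let $\mathcal N^\perp$ be invariant under an isometry, and let $\Pi$ be the projection onto $\mathcal N$. If a contraction $T$ on $\mathcal N$ commutes with the compression of the isometry, then $T\Pi=\Pi V$ for a contraction $V$ commuting with the isometry.
* **Fawzi [Fa, Theorem 1].** The separable states on $\mathbb C^2\otimes\mathbb C^4$ do not form a spectrahedral shadow.

## 2. The trace construction

Let $Y$ be a real curve of genus $g_Y$, with involution $\tau$ and real locus $\Gamma$. A nonconstant real meromorphic function $x$ is *real-fibered* if $x^{-1}(\mathbb R\cup\{\infty\})=\Gamma$.

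If $Y\setminus\Gamma$ is disconnected, there is such a function of degree at most $g_Y+1$. Indeed, apply Ahlfors's theorem to one half, put $x=\mathrm i(1+\theta)/(1-\theta)$, and reflect.

Fix a real-fibered $x$ of degree $n$. Since $\Gamma$ is a smooth curve, $x$ is unramified on $\Gamma$. Its pole divisor $P$ thus consists of $n$ distinct points of $\Gamma$. Its ramification divisor is $R=R_++\tau R_+$, where $R_+$ is the part in $\{\operatorname{Im}x>0\}$. By Riemann–Hurwitz, $\deg R_+=n+g_Y-1$.

The trace $(\operatorname{Tr}u)(t)=\sum_{x(p)=t}u(p)$ of a meromorphic function is rational in $t$. Suppose $x-t_0=z^e$ in a local coordinate at $p$. Summing $z^j$ over the $e$ branches gives zero unless $e$ divides $j$. Hence:

> $(\ast)$ A pole of $u$ at $p$ of order less than $e$ contributes no pole to $\operatorname{Tr}u$. A pole of order exactly $e$ contributes a simple pole.

**Lemma 1.** *Let $A$ be an effective divisor supported off $\Gamma$. There are integers $k_1,\dots,k_n\ge0$ with $\sum k_i=\deg A$, and functions*

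$$b_i\in L(\tau R_+-A+k_iP),\qquad c_i\in L(R_++A-k_iP),$$

*such that*

$$\sum_ic_i(p)\,b_i(q)=\delta_{pq}\qquad\text{whenever }x(p)=x(q)\in\mathbb R.\tag{5}$$

*For $p,q\in P$ the same identity holds for the functions $x^{k_i}c_i$ and $x^{-k_i}b_i$.*

*Proof.* We construct a normal basis in the sense of Dedekind and Weber. Put $B=\tau R_+-A$.

First, $L(B-P)=0$. If $u$ lies in this space, then $u^\#u\in L(R-2P)$. By $(\ast)$, $\operatorname{Tr}(u^\#u)$ is a polynomial. It vanishes at infinity, so it is zero. Its value at a real $t$ is $\sum_{x(p)=t}|u(p)|^2$, so $u=0$.

For $k\ge0$ let $U_k\subset\mathbb C^n$ be the image of $L(B+kP)$ under $u\mapsto((x^{-k}u)(p))_{p\in P}$. The kernel of this map is $L(B+(k-1)P)$. Multiplication by $x$ shows that $U_k\subset U_{k+1}$, and Riemann–Roch gives $U_k=\mathbb C^n$ for large $k$.

Choose a basis of $\mathbb C^n$ adapted to this flag. If its $i$th vector first appears in $U_{k_i}$, lift it to $b_i\in L(B+k_iP)$. By induction on $k$, the functions $x^jb_i$ with $0\le j\le k-k_i$ form a basis of $L(B+kP)$. For large $k$, Riemann–Roch gives

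$$\sum_i(k+1-k_i)=\deg B+kn+1-g_Y=(k+1)n-\deg A .$$

Thus $\sum k_i=\deg A$.

The matrix $((x^{-k_i}b_i)(p))_{p\in x^{-1}(t),\,i}$ is invertible for $t$ near $\infty$. So the $b_i$ form a basis of $\mathbb C(Y)$ over $\mathbb C(x)$. Let $(c_i)$ be the dual basis, so that $\operatorname{Tr}(b_ic_j)=\delta_{ij}$. On a generic fibre, the square matrices $(b_i(p))$ and $(c_i(p))^T$ are inverse to each other. This gives the identity in (5) on generic fibres and shows that $x^{k_i}c_i$ is holomorphic on $P$.

Now let $p\notin P$ have ramification index $e$, and let $B_p$ be its coefficient in $B$. Since $R_++A=R-B$, we must show that $\operatorname{ord}_pc_i>B_p-e$. Suppose not. For large $k$, Riemann–Roch provides $u\in L(B+kP)$ such that $c_iu$ has a pole of order exactly $e$ at $p$ and is holomorphic at the other points of that fibre. By $(\ast)$, $\operatorname{Tr}(c_iu)$ has a finite pole. But $u$ is a $\mathbb C[x]$-combination of the $b_j$, so this trace is a polynomial, a contradiction.

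Finally, the identity extends to all real fibres and to $P$ by continuity. ∎

**Proposition 2.** *For $F\in L(A+\tau A)\otimes B(\mathcal H)$ put $T_{F,ij}=\operatorname{Tr}(b_i^\#b_jF)$. This is a polynomial of degree at most $k_i+k_j$, and*

$$F=\sum_{i,j}c_i^\#c_j\,T_{F,ij}(x).\tag{6}$$

*If $F\succeq0$ on $\Gamma$, then $T_{F,ij}=Q_i^\#Q_j$ for polynomials $Q_i$ of degree at most $k_i$ with coefficients in $B(\mathcal H,\mathcal H^n)$. Consequently*

$$F=G^\#G,\qquad G=\sum_ic_i\,Q_i(x)\in L(A+R_+)\otimes B(\mathcal H,\mathcal H^n).\tag{7}$$

*Proof.* The poles of $b_i^\#b_jF$ are bounded by $R+(k_i+k_j)P$, so the first claim follows from $(\ast)$. At $p\in\Gamma\setminus P$, the right side of (6) equals

$$\sum_{x(q)=x(p)}\Big|\sum_ic_i(p)b_i(q)\Big|^2F(q)=F(p)$$

by (5). The identity theorem gives (6).

If $F\succeq0$ on $\Gamma$, then for real $t$

$$T_F(t)=\sum_{x(q)=t}\big(\overline{b_i(q)}\,b_j(q)\big)_{i,j}\otimes F(q)\succeq0.$$

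Factor $T_F=Q^\#Q$ and let $Q_i$ be the $i$th block column of $Q$. Comparing leading coefficients in $Q_i^\#Q_i=T_{F,ii}$ gives $\deg Q_i\le k_i$. Now (7) follows from (6). ∎

The next lemma makes this construction available for any union of arcs and circles.

**Lemma 3.** *Let $X$ and $K$ be as in Theorem B. There are a real curve $Y$ with $Y\setminus\Gamma$ disconnected and a holomorphic map $\pi:Y\to X$ with $\pi\tau=\sigma\pi$ and $\Gamma=\pi^{-1}(K)$. If $X\setminus K$ is disconnected, then $Y=X$. Otherwise $\pi$ has degree two, its deck involution $\iota$ commutes with $\tau$, and $g_Y=2g-1+r$.*

*Proof.* The set $X\setminus X(\mathbb R)$ has at most two components, and each has all of $X(\mathbb R)$ in its closure. So if $X\setminus K$ is disconnected, then $K=X(\mathbb R)$ and we take $Y=X$.

Otherwise cut two copies of $X$ along $K$ and glue them crosswise. This gives a connected double cover $Y$, branched exactly over the $2r$ endpoints. The complement of $\pi^{-1}(K)$ consists of two copies of $X\setminus K$.

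Let $\tau$ apply $\sigma$ and exchange the copies. Take local coordinates $z$ in which $\sigma$ is conjugation. Over an interior point of $K$, $\tau$ is conjugation in $z$. Over an endpoint, where $K=\{z\ge0\}$, it is conjugation in $\sqrt z$. So $\tau$ is an antiholomorphic involution with fixed set $\pi^{-1}(K)$. Riemann–Hurwitz gives the genus. ∎

## 3. The moment problem on a curve

We use the following *separation principle*. Let $\mathcal V$ be a finite-dimensional space of continuous functions on a compact set $K$, containing $1$ and closed under conjugation. A linear map $S:\mathcal V\to M_m$ with $S(\bar f)=S(f)^*$ has a representing matrix measure if and only if

$$\langle F,S\rangle:=\sum_{a,b}S(F_{ab})_{ab}\ge0$$

for every $F\in\mathcal V\otimes M_m$ with $F\succeq0$ on $K$. This follows from the Hahn–Banach theorem, because the representable maps form a closed convex cone.

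**Proof of Theorem B.** Take $Y$ from Lemma 3 and a real-fibered $x$ of degree $n\le g_Y+1$. Write $\pi^*D=A+\tau A$, where $A$ is the part in $\{\operatorname{Im}x>0\}$. Apply Lemma 1 and put $T_f=T_{f\circ\pi}$.

The size is $\sum(k_i+1)=\deg A+n$. For a double cover this is at most $d+2g+r$. If $Y=X$, it is at most $d/2+g+1$, which is at most $d+2g$ because $d$ is then even.

Suppose $\mu$ represents $S$. Lift it to a matrix measure $\tilde\mu$ on $\Gamma$ by a Borel section of $\pi$. The functions $c_ix^\alpha$ with $0\le\alpha\le k_i$ are continuous on $\Gamma$. Put

$$h^{ij}_\gamma=\int_\Gamma c_i^\#c_j\,x^\gamma\,d\tilde\mu .$$

Then $H$ is a Gram matrix, so $H\succeq0$. Integrating (6) gives the equations in (2).

Conversely, assume (2). Since $H$ is Hermitian and $T_{f^\#,ji}=T_{f,ij}^\#$, we have $S(f^\#)=S(f)^*$. Let $F\in L(D)\otimes M_m$ be positive semidefinite on $K$. Apply Proposition 2 to $F\circ\pi$ and write $Q_i=\sum_\alpha Q_{i\alpha}t^\alpha$. The block matrix $\mathcal G=(Q_{i\alpha}^*Q_{j\beta})$ is positive semidefinite, and the coefficient of $t^\gamma$ in $T_{F,ij}$ is $\sum_{\alpha+\beta=\gamma}Q_{i\alpha}^*Q_{j\beta}$. Hence

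$$\langle F,S\rangle=\operatorname{tr}(\mathcal G H^T)\ge0 .$$

The separation principle gives a representing measure. ∎

To describe all solutions, put $\kappa=\max k_i$ and

$$\hat b_i=(x+\mathrm i)^{\kappa-k_i}b_i,\qquad \hat c_i=(x+\mathrm i)^{k_i-\kappa}c_i,\qquad \hat T_{f,ij}=\operatorname{Tr}\big(\hat b_i^\#\hat b_j\,(f\circ\pi)\big).$$

Each $\hat T_{f,ij}$ is a polynomial of degree at most $2\kappa$. Call a sequence of Hermitian $nm\times nm$ matrices $s_\gamma=(s^{ij}_\gamma)$, $0\le\gamma\le2\kappa$, *admissible* if $(s_{\alpha+\beta})\succeq0$ and $S(f)=\sum\hat T_{f,ij,\gamma}s^{ij}_\gamma$ for all $f\in L(D)$.

**Proposition 4.** *The representing measures of $S$ are exactly the measures $\mu$ given, for $\varphi\in C(K)$, by*

$$\int\varphi\,d\mu=\sum_{i,j}\Bigg[\int_{\mathbb R}\sum_{x(p)=t}\varphi(\pi p)\,(\hat b_i^\#\hat b_j)(p)\,d\nu^{ij}(t)+\sum_{p\in P}\varphi(\pi p)\,(x^{-2\kappa}\hat b_i^\#\hat b_j)(p)\,\nu^{ij}_\infty\Bigg],\tag{8}$$

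*where $(s_\gamma)$ is admissible, $\nu$ solves (1), and $\nu_\infty=s_{2\kappa}-\int t^{2\kappa}d\nu$.*

*Proof.* Since $\hat b_i=O(1+|x|^\kappa)$ on $\Gamma$, formula (8) defines a matrix measure. For $\varphi=f\in L(D)$ its right side is $\sum\hat T_{f,ij,\gamma}s^{ij}_\gamma$, so $\mu$ represents $S$.

Conversely, let $\mu$ represent $S$ and let $\tilde\mu$ be a lift. Put

$$\nu^{ij}=x_*\big(\hat c_i^\#\hat c_j\,\tilde\mu|_{\Gamma\setminus P}\big),\qquad \nu_\infty^{ij}=\sum_{p\in P}(x^{2\kappa}\hat c_i^\#\hat c_j)(p)\,\tilde\mu(\{p\}).$$

By (5), formula (8) returns $\mu$. Taking $\varphi=f$ shows that the moments of $\nu$, with $\nu_\infty$ added to the last one, are admissible. ∎

For each admissible sequence, singular or not, the measures $\nu$ are the subject of the linear fractional description in [Bo, §4]. The resulting parametrization of the measures $\mu$ is onto, but in general not one-to-one.

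## 4. Proof of Theorem C

If the first condition holds, take $\tilde f=\Phi$.

Assume the second. Let $Y$ be the double of $\Omega$, which has genus $g$, and let $x=\mathrm i(1+\theta)/(1-\theta)$. Apply Lemma 1 with $A=0$, so that all $k_i=0$. The $b_i$ are holomorphic near $\overline\Omega$, the poles of the $c_i$ are bounded by $R_+$, and $\sum c_ib_i=1$.

The operator $M_\theta$ is an isometry. It commutes with $M_{\tilde f}$, and both leave $\mathcal N^\perp$ invariant. Commutant lifting gives a contraction $V$ on $H^2\otimes\mathbb C^m$ that commutes with $M_\theta$ and satisfies $\Pi V=\Pi M_{\tilde f}$. Define

$$\Phi(p)v=\sum_ic_i(p)\,\big(V(b_iv)\big)(p),\qquad v\in\mathbb C^m .$$

*Interpolation.* We have

$$(\Phi-\tilde f)v=\sum_ic_i\cdot(V-M_{\tilde f})(b_iv).$$

Every function in the range of $V-M_{\tilde f}$ vanishes on $Z+R_+$. Hence $\Phi$ is holomorphic and $\Phi\equiv f\pmod Z$. The $c_i$ are bounded near $\Gamma=\partial\Omega$, so the entries of $\Phi$ lie in $H^2$.

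*The norm bound.* Write the boundary measure as $\omega\,|d\theta|$ with $\omega>0$. For $v_1,\dots,v_n\in\mathbb C^m$ put $u=\sum b_iv_i$. For every polynomial $\chi$,

$$\|\chi(\theta)Vu\|=\|V(\chi(\theta)u)\|\le\|\chi(\theta)u\| .$$

The functions $|\chi|^2$ are uniformly dense among the nonnegative continuous functions on the unit circle. So for almost every $t$ on the circle,

$$\sum_{\theta(q)=t}\omega(q)\,\|(Vu)(q)\|^2\le\sum_{\theta(q)=t}\omega(q)\,\|u(q)\|^2 .\tag{9}$$

Since $u$ ranges over a finite-dimensional space, one null set serves for all $u$.

Take $t$ outside this null set, a point $p$ with $\theta(p)=t$, and $v_i=c_i(p)v$. By (5), $u(q)=\delta_{pq}v$ on this fibre. Also $(Vu)(p)=\Phi(p)v$. Thus (9) gives $\|\Phi(p)v\|\le\|v\|$. An $H^2$ function with contractive boundary values is contractive, which proves the first condition.

For the last assertion of the theorem, $\mathcal N$ is spanned by the functions $k(\cdot,z_i)v$, and $M_{\tilde f}^*\,k(\cdot,z)v=k(\cdot,z)\tilde f(z)^*v$. So the norm condition is (3) with $W_i=\tilde f(z_i)$. By Riemann–Roch on $Y$, bounded holomorphic functions realize arbitrary finite jets. ∎

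## 5. Proof of Theorem D

In this section $O(1)$ denotes a bound independent of $F$, $\mathcal H$ and the integer $k$ below.

Call $\varphi\in\mathbb R[C]$ a *multiplier* if the theorem holds with $\varphi F$ on the left of (4), for some fixed weights and some constant. Multipliers are closed under addition and under multiplication by elements of $\mathbb R[C]$ that are nonnegative on $K$. We must show that $1$ is a multiplier.

**Step 1: degrees.** Let $X$ be the smooth projective model of $C$. Let $D$ be the least effective divisor with all coordinate functions in $L(D)$. Then $\mathbb C[C]=\bigcup_k L(kD)$, and functions of degree at most $k$ lie in $L(kD)$.

Conversely, elements of $L(kD)$ have degree at most $k+O(1)$. To see this, take a generic linear combination $y$ of the coordinates. Its pole divisor is $D$, so multiplication by $y$ injects $L(kD)/L((k-1)D)$ into $L((k+1)D)/L(kD)$. For large $k$ both spaces have dimension $\deg D$. Hence $L((k+1)D)=L(kD)+yL(kD)$, and the claim follows by induction.

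In Steps 2–4 we assume that $K$ is nonempty and has no isolated points. Let $\pi:Y\to X$ be as in Lemma 3.

**Step 2: moving the ramification.** *For every finite set $\Sigma\subset Y$ there is a real-fibered function unramified on $\Sigma$.*

Let $x_0$ be real-fibered. Then so is $x_1=\sum_{j=1}^M(j-x_0)^{-1}$. For large $M$ its pole divisor $P_1$ has degree at least $2g_Y+1$ and is therefore very ample. The points of $P_1$ cut $\Gamma$ into $\deg P_1$ arcs, and $x_1$ maps each arc onto $\mathbb R$.

A real $x\in L(P_1)$ close to $x_1$ has the same poles, and the same signs near them. So it also maps each arc onto $\mathbb R$. Its degree is $\deg P_1$, so it is real-fibered.

For $p\notin\Gamma$, very ampleness shows that $dx(p)=0$ defines a proper subspace of the real functions in $L(P_1)$. Choose $x$ outside these subspaces for all $p\in\Sigma\setminus\Gamma$. Points of $\Gamma$ are always unramified.

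**Step 3: local multipliers.** *For each complex point $z\in C$ there is a multiplier $\delta^4$ with $\delta\in\mathbb R[C]$ and $\delta(z)\ne0$.*

Choose $x$ unramified on $\Sigma=\pi^{-1}\{z,\sigma z\}$. Given $F$, let $k=\lceil\deg F/2\rceil$ and apply (7) with $A=k\pi^*D$. This gives $F\circ\pi=G^\#G$, where the poles of $G$ are bounded by $k\pi^*D+R_+$. The divisor $R_+$ avoids $\Sigma$ and does not depend on $F$.

Suppose $\pi$ has degree two. Choose a real function $v\neq0$ on $Y$ with $v\circ\iota=-v$. Its order at a ramification point of $\pi$ is odd. After multiplying by an integer power of a real function on $X$ with simple zeros at $z$ and $\sigma z$, we may assume that $v$ has order $1$ on $\Sigma$ if $\pi$ is ramified there, and order $0$ otherwise.

The functions

$$G_0=\frac{G+G\circ\iota}2,\qquad G_1=\frac{G-G\circ\iota}{2v},\qquad w=v^2$$

descend to $X$ and are holomorphic at $z$ and $\sigma z$. The function $w$ is nonnegative on $K$ wherever it is finite. Averaging $F\circ\pi=G^\#G$ over $\iota$ gives

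$$F=G_0^\#G_0+w\,G_1^\#G_1 .$$

If $Y=X$, this holds with $G_0=G$, $G_1=0$ and $w=1$.

The poles of $G_0$ and $G_1$ are bounded by $kD+\Delta$, where $\Delta$ is a fixed effective divisor avoiding $z$ and $\sigma z$. Choose $\delta\in\mathbb R[C]$ with $\delta(z)\ne0$ that vanishes to high order at the points of $C$ lying in $\Delta$ or among the poles of $w$. Then

$$\delta^4F=(\delta^2G_0)^\#(\delta^2G_0)+(\delta^2w)\,(\delta G_1)^\#(\delta G_1).$$

The weight $\delta^2w$ is a fixed polynomial, nonnegative on $K$. By Step 1, $\delta^2G_0$ and $\delta G_1$ are polynomials of degree at most $k+O(1)$.

**Step 4: patching.** We use a positive partition of unity, as in Scheiderer's work and [Za, §2]. By Step 3 and the Nullstellensatz, there are multipliers $\varphi_j=\delta_j^4$ and elements $a_j\in\mathbb R[C]$ with $\sum a_j\varphi_j=1$. The sum $\varphi=\sum\varphi_j$ is positive on $K$.

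Let $q$ be a real polynomial uniformly close to $1/\varphi$ on $K$. Then $h_j=q+a_j(1-q\varphi)$ is positive on $K$, and $\sum h_j\varphi_j=1$. So $1$ is a multiplier.

**Step 5: isolated points.** The theorem holds for $K=\varnothing$ with weights $\pm1$. Indeed, $F=U^\#V+V^\#U$ for columns $U,V$ of degree at most $\lceil\deg F/2\rceil$, and

$$2F=(U+V)^\#(U+V)-(U-V)^\#(U-V).$$

It remains to pass from a set $K$ for which the theorem holds to $K\cup\{z\}$, where $z\in C(\mathbb R)\setminus K$. As in [JZ], we use Douglas's factorization lemma.

Let $F\succeq0$ on $K\cup\{z\}$, and write (4) for $K$. With $J=\{j:w_j(z)>0\}$ we have

$$F(z)\preceq\sum_{j\in J}w_j(z)\,G_j(z)^*G_j(z).$$

Hence $F(z)^{1/2}=\sum_{j\in J}w_j(z)^{1/2}\,\Theta_jG_j(z)$ for a row contraction $(\Theta_j)$. Fix a real polynomial $q$ with $q(z)=1$ and $q^2w_j\le w_j(z)$ on $K$ for all $j\in J$. Put

$$G=q\sum_{j\in J}w_j(z)^{-1/2}\,w_j\,\Theta_jG_j .$$

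Then $G(z)=F(z)^{1/2}$, and $G^\#G\preceq\sum_{j\in J}w_jG_j^\#G_j\preceq F$ on $K$. So $F_1=F-G^\#G$ is positive semidefinite on $K$ and vanishes at $z$.

Next fix two scalar functions.

* Let $u\in\mathbb R[C]$ be positive on $K$ with a simple zero at $z$. An affine local parameter plus a large multiple of $|y-z|^2$ will do.
* Let $v$ be a real function whose only pole in $C$ is a simple pole at $z$, scaled so that $(uv)(z)=1$. Adding a suitable polynomial to $v$, we arrange $0<uv<1$ on $K$, by Weierstrass approximation.

Then

$$F=G^\#G+u\,(vF_1)+(1-uv)\,F_1 .$$

Both $vF_1$ and $F_1$ are polynomials of degree at most $\deg F+O(1)$ and are positive semidefinite on $K$. Apply the theorem for $K$ to each. The resulting weights $uw_j$ and $(1-uv)w_j$ are nonnegative on $K$ and vanish at $z$. ∎

## 6. Proof of Theorem A

Let $E$ be the set of extreme points of $\operatorname{conv}K$. It is semialgebraic, and its closure $\bar E\subset K$ has the same dimension. The cone $\mathcal M_m(K)$ is generated by the elements $(1,y)\otimes vv^*$ with $y\in K$ and $v\in\mathbb C^m$. Hence $\mathcal M_m(K)=\mathcal M_m(\bar E)$.

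The second condition of the theorem plainly implies the third. We prove the other two implications.

### 6.1. Dimension at most one gives a lift

Normalize the curves in the Zariski closure of $\bar E$. This writes $\bar E$ as a finite union of points and of images of sets as in Theorem B. On each curve the coordinates lie in $L(D)$, where $D$ is the pullback of the hyperplane at infinity.

A point has a lift of size one. For the other pieces, the scalar matrices with the Hankel pattern in (2) form a space closed under adjoints. Choosing a Hermitian basis of this space turns (2) into a dimension-free lift.

The moment cone of a union is the sum of the moment cones. So the block diagonal sum of these lifts is a lift for $K$.

### 6.2. Dimension at least two rules out a shadow

We zoom in at a suitable extreme point, in the spirit of the local obstructions of [S3]. The limit is the cone $\mathcal P$ of Hermitian $4\times4$ matrix functions

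$$F(u)=F_0+u_1F_1+u_2F_2+|u|^2F_3$$

that are positive semidefinite on $\mathbb R^2$.

The matrices $(1,\zeta)^*(1,\zeta)$ with $\zeta=u_1+\mathrm iu_2$ generate a dense subcone of the positive semidefinite $2\times2$ matrices. So $\mathcal P$ is linearly isomorphic to the cone of positive maps $M_2\to M_4$, whose dual is the separable cone. Duals and affine sections of shadows are shadows. By Fawzi's theorem, **$\mathcal P$ is not a shadow**.

An *$\ell$-factorization* of a function $\phi$ on $I\times J$ is a representation $\phi(i,j)=\operatorname{tr}(U_iV_j)$ with real positive semidefinite $\ell\times\ell$ matrices.

If a cone is a shadow, its pairing with the dual cone has an $\ell$-factorization for some $\ell$ [GPT]. Indeed, write the cone as an affine image of $\{h:\mathcal A(h)\succeq0\}$ with $\mathcal A$ strictly feasible. By semidefinite duality, each nonnegative functional pulls back to $\operatorname{tr}(V\mathcal A(h))+b$ with $V\succeq0$ and $b\ge0$.

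The next lemma rests on a rescaling argument of the kind used in [BDP].

**Lemma 5.** *Let $\phi:I\times J\to[0,1]$. If every finite submatrix of $\phi$ is a limit of matrices with $\ell$-factorizations, then $\phi$ has an $\ell$-factorization.*

*Proof.* Consider a finite matrix with entries $\operatorname{tr}(U_iV_j)\le2$. We claim that the factors can be chosen with $\|U_i\|\le\ell$ and $\|V_j\|\le2\ell$.

After compressing to the range of $\sum U_i$, we may assume that the compact set $\mathcal Z=\{u:uu^T\preceq U_i\text{ for some }i\}$ spans the space. Choose a basis from $\mathcal Z$ with maximal absolute determinant. By a substitution $U_i\mapsto LU_iL^T$, $V_j\mapsto L^{-T}V_jL^{-1}$, make it the standard basis $(e_a)$.

By Cramer's rule, the coordinates of all vectors in $\mathcal Z$ have modulus at most one. Hence $\|U_i\|\le\ell$. Each $e_ae_a^T$ is dominated by some $U_i$, so the diagonal entries of $V_j$ are at most $2$. This proves the claim.

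Passing to limits, every finite submatrix of $\phi$ has a factorization with these bounds. Tychonoff's theorem gives one for all of $\phi$. ∎

Now suppose that $k=\dim E\ge2$ and that $\mathcal M_4(K)$ is a shadow. An affine Hermitian $4\times4$ function $L$ with $L\succeq0$ on $\bar E$ defines a nonnegative functional on $\mathcal M_4(K)$. So for some $\ell$ the function

$$\big((y,v),L\big)\longmapsto v^*L(y)v,\qquad y\in\bar E,\ v\in\mathbb C^4,\tag{10}$$

has an $\ell$-factorization.

*A point of positive curvature.* Choose an open set $O\subset\mathbb R^N$ such that $\bar E\cap O$ is a nonempty smooth $k$-dimensional submanifold, and choose $e\in E\cap O$. Since $e$ is extreme, it lies outside the compact convex hull of $(\operatorname{conv}K)\setminus O$. So some linear functional $\langle a,\cdot\rangle$ is strictly larger at $e$ than anywhere on that hull.

For small $\beta>0$, the strictly convex function $\langle a,y\rangle+\beta|y|^2$ therefore attains its maximum over $\operatorname{conv}K$ at a point $p\in E\cap O$. Expanding around $p$ gives

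$$\lambda(y):=-\langle a/\beta+2p,\ y-p\rangle\ \ge\ |y-p|^2\qquad(y\in \bar E).$$

Let $\psi$ be a chart of $\bar E$ with $\psi(0)=p$. Then $\lambda\circ\psi$ has a nondegenerate minimum at $0$. After a linear change of the chart, there are affine functions $\xi_1,\xi_2$ on $\mathbb R^N$ with

$$\lambda(\psi(u))=|u|^2+o(|u|^2),\qquad \xi_i(\psi(u))=u_i+o(|u|)\qquad(u\in\mathbb R^k,\ u\to0).$$

*Zooming in.* Let $F\in\mathcal P$, and note that $F_3\succeq0$. For $\eta,\varepsilon>0$ define the affine function

$$L_{\eta,\varepsilon}=F_0+\varepsilon^{-1}(\xi_1F_1+\xi_2F_2)+\varepsilon^{-2}\lambda\,\big((1+\eta)F_3+\eta I\big).$$

On a neighbourhood of $p$ in $\bar E$ that depends only on $\eta$, we have $\xi_1^2+\xi_2^2\le(1+\eta)\lambda$. There

$$L_{\eta,\varepsilon}\succeq F(\xi_1/\varepsilon,\xi_2/\varepsilon)\succeq0 .$$

On the rest of $\bar E$, $\lambda$ is bounded below by a positive constant, so the term $\varepsilon^{-2}\eta\lambda I$ dominates for small $\varepsilon$. Thus $L_{\eta,\varepsilon}\succeq0$ on $\bar E$ for small $\varepsilon$. Moreover, for each $u\in\mathbb R^2$,

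$$\lim_{\eta\to0}\ \lim_{\varepsilon\to0}\ L_{\eta,\varepsilon}\big(\psi(\varepsilon u_1,\varepsilon u_2,0,\dots,0)\big)=F(u).\tag{11}$$

*The contradiction.* Consider

$$\phi\big((u,v),F\big)=\frac{v^*F(u)v}{1+|u|^2}$$

for $u\in\mathbb R^2$, unit vectors $v\in\mathbb C^4$, and $F\in\mathcal P$ with $\sum\|F_i\|\le1$. It takes values in $[0,1]$. By (10) and (11), Lemma 5 applies and gives an $\ell$-factorization $(U_{u,v},V_F)$ of $\phi$. Consequently

$$\mathcal P=\big\{F:\ \exists\,V\succeq0\ \text{ such that }\ v^*F(u)v=(1+|u|^2)\operatorname{tr}(U_{u,v}V)\ \text{ for all }u,v\big\}.$$

The equations define a linear subspace of the finite-dimensional space of pairs $(F,V)$. So $\mathcal P$ is a shadow, a contradiction. ∎
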